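\documentclass[aps,prd,11pt,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Pg}{\overline{P}^{g}}
\newcommand{\Ps}{\overline{P}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Nonsymmetric Flavor Transition Matrix beyond the Adiabatic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rong and Xu described the flavor transition of high-energy astrophysical neutrinos (HAN) by a nonsymmetric matrix built from two unitary mixing matrices. They assumed adiabatic evolution at the source. We prove that the same form is exact for arbitrary nonadiabatic three-flavor evolution, with white-noise fluctuations of ordinary matter and any number of complete losses of coherence. Partial dephasing preserves the form for all Hamiltonians if and only if its three rates obey the triangle inequalities. We also derive a sharp area theorem for the unitarity triangle of a product of transition matrices. Its proof establishes the monoid conjecture for bracelet matrices in every dimension. Finally, we give a necessary and sufficient condition for a transition matrix to have the standard symmetric form, which completes the test by the apparent P violation (APV). This condition shows that the unitarity-allowed flavor region of the pion-decay source is not convex, contrary to earlier numerical indications.
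\end{abstract}

\maketitle

\section{Introduction}

The flavor composition of the high-energy astrophysical neutrinos (HAN) is now measured by IceCube \cite{IC}. It depends on the production process, on the leptonic mixing matrix $U$, and on the media crossed by the neutrinos. In vacuum the oscillations average out, and the flavor ratio at the source is mapped to that at Earth by the standard matrix
\begin{equation}\label{eq:std}
\Ps=WW^{T},\qquad W_{\alpha i}=|U_{\alpha i}|^{2},
\end{equation}
with $\alpha=e,\mu,\tau$ and $i=1,2,3$. Rong and Xu \cite{RX} considered neutrinos which are produced where the mixing matrix is $U^{S}$ and which leave the source adiabatically. Their generalized matrix is\footnote{Our second index is the initial flavor, so that matrices act on column vectors. Equation (\ref{eq:gen}) is the transpose of Eq.~(3) of Ref.~\cite{RX}.}
\begin{equation}\label{eq:gen}
\Pg=W(W^{S})^{T},\qquad W^{S}_{\alpha i}=|U^{S}_{\alpha i}|^{2}.
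\end{equation}
They extended to $\Pg$ the area theorem of Fu, Ho and Weiler \cite{FHW}. They also proposed the apparent P violation (APV), $\Delta_{e\mu}=\Pg_{\mu e}-\Pg_{e\mu}$, as a signal of a nonstandard transition, and scanned the predictions for moderate differences between $U^{S}$ and $U$.

Dense sources can produce large matter effects, and the evolution in them need not be adiabatic \cite{DJP}. If it is coherent, the evolution operator can simply be absorbed in $U^{S}$. This argument fails when coherence is lost between layers or when the density fluctuates, because an average of matrices of the form $|U^{S}_{\alpha i}|^{2}$ is in general not of that form. The case of two layers with a complete loss of coherence between them is already an open problem. It is the three-dimensional case of Conjecture 9 of Rajchel-Mieldzio\'c, Korzekwa, Pucha{\l}a and \.Zyczkowski \cite{RKPZ}. These authors proved the conjecture when one factor is a product of two-level mixings (see also Ref.~\cite{PT}), and for circulant $3\times3$ matrices.

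A second open problem concerns the standard matrix itself. A nonzero APV excludes Eq.~(\ref{eq:std}) for every $U$, but a vanishing APV does not establish it. Xu, He and Rodejohann \cite{XHR} found linear inequalities obeyed by $\Ps$. Ahlers, Bustamante and Mu \cite{ABM} extended them to bounds on all linear combinations of its elements. They asked whether the resulting convex flavor regions are filled, and their random samples suggested a positive answer for the three benchmark sources.

In this paper we solve both problems. To our knowledge, the following results are new.\\
(i) Equation (\ref{eq:gen}) holds with an effective unitary $U^{S}$ for a large class of nonadiabatic and noisy evolutions. For dephasing in a fixed basis we find the exact boundary of this property.\\
(ii) The area of the unitarity triangle obeys a sharp inequality under products of transition matrices, and the conjecture of Ref.~\cite{RKPZ} is true in every dimension.\\
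(iii) The standard matrices are characterized by symmetry, positive semidefiniteness and one explicit inequality. The question of Ref.~\cite{ABM} has a positive answer for the neutron-decay and muon-damping sources, and a negative answer for the pion-decay source.

Section II contains the general theorems and their proofs. Section III applies them to the flavor ratio at Earth and to the APV, with no restriction on the size of $U^{S}-U$. Section IV gives the conclusions.

\section{The generalized flavor transition matrix and unitarity}

\subsection{Flavor triangle and unitarity triangle}

The flavor ratios $\vec\phi=(\phi_e,\phi_\mu,\phi_\tau)^{T}$ fill the flavor triangle, whose center is $\vec o=(1,1,1)^{T}/3$. A matrix $B$ is doubly stochastic if its elements are nonnegative and each row and column sums to one. Such a matrix fixes $\vec o$ and preserves the plane $\mathcal V$ of real vectors with zero sum. Hence it multiplies areas in $\mathcal V$ by $|\Det B|$. For the Earth flavor triangle (EFT), which is the image of the flavor triangle, this gives the known area theorem \cite{FHW,RX}
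\begin{equation}\label{eq:area}
S_{\triangle_{EFT}}=\frac{\sqrt3}{2}\,|\Det\Pg|.
\end{equation}

Equation (\ref{eq:area}) uses only the normalization of rows and columns. Orthogonality carries more information. An $N\times N$ matrix is called unistochastic if $B_{jk}=|V_{jk}|^{2}$ with $V$ unitary. Any two of its columns $k\neq l$ satisfy the polygon inequality
\begin{equation}\label{eq:poly}
2\max_j\sqrt{B_{jk}B_{jl}}\le\sum_j\sqrt{B_{jk}B_{jl}},
\end{equation}
and so do any two rows. A doubly stochastic matrix obeying all these inequalities is called a bracelet matrix \cite{RKPZ}. We use two elementary facts. If Eq.~(\ref{eq:poly}) holds, there are complex numbers of moduli $\sqrt{B_{jk}B_{jl}}$ with zero sum. Conversely, if vectors of these lengths have zero sum in a Euclidean space of any dimension, Eq.~(\ref{eq:poly}) holds.

For $N=3$ we define
\begin{equation}\label{eq:Q}
Q(B)=p_1p_2-\tfrac14(p_1+p_2-p_3)^{2},\qquad p_j=B_{j1}B_{j2}.
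\end{equation}
By Heron's formula, $Q\ge0$ means that the lengths $\sqrt{p_j}$ form a triangle. A doubly stochastic $3\times3$ matrix is unistochastic if and only if $Q\geq0$ \cite{AP,JS}. Indeed, the triangle supplies phases which make two columns of $V$ orthogonal, and the moduli of the third column are then fixed by the row sums. In this case
\begin{equation}
J(B)=\sqrt{Q(B)}
\end{equation}
is twice the area of each of the six unitarity triangles. It is the modulus of the Jarlskog invariant of $V$ \cite{JS}. The unistochastic matrices contain a neighborhood of the matrix with all elements $1/3$. Therefore the polynomial $Q$ is invariant under row and column permutations on the whole space of real matrices with unit row and column sums.

\subsection{The universality theorem for $\Pg$}

Let the density matrix of the neutrino obey
\begin{equation}\label{eq:master}
\frac{d\rho}{dt}=-i[H(t),\rho]-\sum_k\gamma_k(t)\big[\Pi_k(t),[\Pi_k(t),\rho]\big].
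\end{equation}
Here $H$ is any Hermitian matrix, $\gamma_k\ge0$, and the $\Pi_k$ are projectors of rank one, which need not commute. All coefficients are piecewise continuous. The choice $\Pi=|\nu_e\rangle\langle\nu_e|$ describes the average over white-noise fluctuations of the electron density \cite{LB}.

For a unit vector $n$, with $\Pi=nn^{\dagger}$ and $\Pi'=1-\Pi$, we introduce the map
\begin{equation}\label{eq:D}
D_{\kappa}(\rho)=\Pi\rho\Pi+\Pi'\rho\Pi'+\kappa\,(\Pi\rho\Pi'+\Pi'\rho\Pi),\qquad 0\le\kappa\le1 .
\end{equation}
We call an evolution \emph{admissible} if it is a finite composition of unitary transformations and maps (\ref{eq:D}), with any vectors $n$, or a limit of such compositions. One damping term of Eq.~(\ref{eq:master}) generates $D_\kappa$ with $\kappa=e^{-\gamma t}$. By the Lie product formula, the evolution (\ref{eq:master}) is therefore admissible. The separation of one wave packet from the others is the map $D_0$. A complete loss of coherence in any basis is a composition of maps $D_0$.

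\medskip\noindent
\textbf{Universality theorem.} \emph{Let $\Phi$ be an admissible evolution of $N$ states, and let $\{u_\alpha\}$, $\{e_j\}$ be orthonormal bases. Then
\begin{equation}\label{eq:M}
M_{j\alpha}=e_j^{\dagger}\,\Phi(u_\alpha u_\alpha^{\dagger})\,e_j
\end{equation}
is a bracelet matrix. For $N=3$ it is unistochastic.}
\medskip

For the HAN we take $u_\alpha$ to be the flavor states and $e_j$ the vacuum mass states. Only the populations of the mass states survive the final flight through vacuum, so the transition matrix is $WM$. The theorem states that $M=(W^{S})^{T}$ for some unitary $U^{S}$. Conversely, every unitary $U^{S}$ is obtained from a suitable $H(t)$. Thus Eq.~(\ref{eq:gen}) describes exactly the transition matrices of all admissible sources.

The proof rests on a property of pairs of states which replaces orthogonality and survives the damping. We write $A(x)=x^{\dagger}Ax$ for a Hermitian matrix $A$. Two density matrices $\rho,\sigma$ are called \emph{linked} if there are finitely many traceless Hermitian matrices $X_r$ such that
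\begin{equation}\label{eq:link}
\rho(x)\,\sigma(x)=\sum_r X_r(x)^{2}\qquad\text{for all }x\in\mathbb C^{N}.
\end{equation}

\emph{Step 1: orthogonal pure states are linked.} Let $v^{\dagger}u=0$, and write $uv^{\dagger}=X+iY$ with $X,Y$ Hermitian. Both are traceless, and
\begin{equation}\label{eq:pure}
|u^{\dagger}x|^{2}\,|v^{\dagger}x|^{2}=|x^{\dagger}uv^{\dagger}x|^{2}=X(x)^{2}+Y(x)^{2}.
\end{equation}

\emph{Step 2: each elementary map preserves the link.} For a unitary transformation it suffices to transform the $X_r$ as well. For the map (\ref{eq:D}), fix $x$, put $y=\Pi x$ and $z=\Pi'x$, and define for real $\kappa$
\begin{equation}
g(\kappa)=(D_\kappa\rho)(x)\,(D_\kappa\sigma)(x)-\sum_r\big[(D_\kappa X_r)(x)\big]^{2}.
\end{equation}
This is a polynomial of degree at most two. Since $(D_{\pm1}A)(x)=A(y\pm z)$, Eq.~(\ref{eq:link}) gives $g(\pm1)=0$. Hence
\begin{equation}\label{eq:g}
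g(\kappa)=(1-\kappa^{2})\,g(0).
\end{equation}
Next, $(D_0A)(x)=A(y)+A(z)$. Applying Eq.~(\ref{eq:link}) to $y$ and to $z$, and using $y=(n^{\dagger}x)\,n$, we find
\begin{equation}
g(0)=\rho(y)\sigma(z)+\sigma(y)\rho(z)-2\sum_rX_r(y)X_r(z)=|n^{\dagger}x|^{2}K(z),
\end{equation}
where $K=\rho(n)\,\sigma+\sigma(n)\,\rho-2\sum_rX_r(n)X_r$ does not depend on $x$. The matrix $K$ is positive semidefinite, because for every vector $\xi$ the Cauchy--Schwarz inequality and Eq.~(\ref{eq:link}) give
\begin{equation}
2\sum_rX_r(n)X_r(\xi)\le2\sqrt{\rho(n)\sigma(n)\rho(\xi)\sigma(\xi)}\le\rho(n)\sigma(\xi)+\sigma(n)\rho(\xi).
\end{equation}
We can thus write $\Pi'K\Pi'=\sum_s m_sm_s^{\dagger}$ with vectors $m_s$ orthogonal to $n$. Equation (\ref{eq:g}) becomes
\begin{equation}
(D_\kappa\rho)(x)\,(D_\kappa\sigma)(x)=\sum_r\big[(D_\kappa X_r)(x)\big]^{2}+(1-\kappa^{2})\sum_s|n^{\dagger}x|^{2}|m_s^{\dagger}x|^{2}.
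\end{equation}
The matrices $D_\kappa X_r$ are traceless and Hermitian. Each term of the last sum has the form (\ref{eq:pure}), and $1-\kappa^{2}\geq0$. So $D_\kappa\rho$ and $D_\kappa\sigma$ are linked.

\emph{Step 3: the polygon closes.} Let $\Phi$ be a finite composition. It preserves positivity, the trace and the unit matrix, so $M$ is doubly stochastic. By Steps 1 and 2, the images of two different initial states $\alpha,\beta$ are linked. Let $\vec w_j$ be the real vector with components $X_r(e_j)$. Then
\begin{equation}
|\vec w_j|^{2}=M_{j\alpha}M_{j\beta},\qquad \sum_j(\vec w_j)_r=\Tr X_r=0,
\end{equation}
which proves Eq.~(\ref{eq:poly}) for the columns. The adjoint of $\Phi$ is a composition of the same kind, since $D_\kappa$ is self-adjoint. This gives the inequalities for the rows. All of them are preserved in limits, and the theorem is proved.

\subsection{The exact condition on the dephasing rates}

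Some restriction on the noise is necessary. Consider three states and dephasing in a fixed basis,
\begin{equation}\label{eq:deph}
\frac{d\rho_{ij}}{dt}=-i[H(t),\rho]_{ij}-\Gamma_{ij}\rho_{ij},\qquad\Gamma_{ij}=\Gamma_{ji}\geq0,\quad\Gamma_{ii}=0 .
\end{equation}
\emph{The matrix (\ref{eq:M}) is unistochastic for all Hamiltonians, durations and pairs of bases if and only if}
\begin{equation}\label{eq:rates}
\Gamma_{ik}\le\Gamma_{ij}+\Gamma_{jk}\qquad\text{for all distinct }i,j,k.
\end{equation}

If Eq.~(\ref{eq:rates}) holds, then $\Gamma_{ij}=\gamma_i+\gamma_j$ with $\gamma_i=(\Gamma_{ij}+\Gamma_{ik}-\Gamma_{jk})/2\ge0$. Equation (\ref{eq:deph}) is then Eq.~(\ref{eq:master}) with $\Pi_i=|i\rangle\langle i|$, and the theorem applies.

Now suppose that $\Gamma_{13}>\Gamma_{12}+\Gamma_{23}$. We take $u_k=e_k=3^{-1/2}\sum_j\omega^{jk}|j\rangle$ with $\omega=e^{2\pi i/3}$, and evolve for a time $T$ with $H=(\pi/T)|2\rangle\langle2|$. The diagonal elements of $M$ are $(3+2h)/9$ and all the others are $(3-h)/9$, where
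\begin{equation}
h=e^{-\Gamma_{13}T}-e^{-\Gamma_{12}T}-e^{-\Gamma_{23}T}=-1-(\Gamma_{13}-\Gamma_{12}-\Gamma_{23})T+O(T^{2}).
\end{equation}
Equation (\ref{eq:Q}) gives $108\,Q(M)=(1-h/3)^{3}(1+h)$, which is negative for small $T$. This proves the converse.

White-noise fluctuations of a potential with eigenvalues $v_i$ give $\Gamma_{ij}\propto(v_i-v_j)^{2}$. These rates satisfy Eq.~(\ref{eq:rates}) exactly when two eigenvalues coincide. The tree-level potential of ordinary matter has this property. A potential with generic nonstandard interactions does not.

\subsection{The area theorem for the unitarity triangle}

A complete loss of coherence between two stages multiplies their transition matrices. For such products a quantitative statement holds.

\medskip\noindent
\textbf{Product theorem.} \emph{The product of two $N\times N$ bracelet matrices is a bracelet matrix. If $A$ and $B$ are $3\times3$ unistochastic matrices, then}
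\begin{equation}\label{eq:prod}
J(AB)\ge J(A)+|\Det A|\,J(B),\qquad J(AB)\ge J(B)+|\Det B|\,J(A).
\end{equation}

The first statement is Conjecture 9 of Ref.~\cite{RKPZ}. Both inequalities become equalities when either factor is a permutation matrix, so neither term on the right can be multiplied by a constant larger than one.

For the proof, let $p$ and $q$ be two different columns of $B$. By Eq.~(\ref{eq:poly}) there are complex numbers $u_k,v_k$ such that
\begin{equation}
|u_k|^{2}=p_k,\qquad|v_k|^{2}=q_k,\qquad\sum_k\zeta_k=0,\quad\text{with }\zeta_k=u_kv_k^{*}.
\end{equation}
For every pair $k<l$ of columns of $A$ there are likewise complex numbers $z^{kl}_j$ with $|z_j^{kl}|^{2}=A_{jk}A_{jl}$ and $\sum_jz^{kl}_j=0$. We put $r_{kl}=|u_kv_l-u_lv_k|$. Lagrange's identity for the vectors with components $\sqrt{A_{jk}}\,u_k$ and $\sqrt{A_{jk}}\,v_k$ reads
\begin{equation}\label{eq:lag}
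(Ap)_j\,(Aq)_j=|(A\zeta)_j|^{2}+\sum_{k<l}r_{kl}^{2}\,|z^{kl}_j|^{2}.
\end{equation}
The right side is the squared length of the vector
\begin{equation}
\vec w_j=\Big((A\zeta)_j,\ \big(r_{kl}\,z_j^{kl}\big)_{k<l}\Big).
\end{equation}
The columns of $A$ sum to one, so $\sum_j(A\zeta)_j=\sum_k\zeta_k=0$, and therefore $\sum_j\vec w_j=0$. Thus the columns $Ap$ and $Aq$ of $AB$ satisfy Eq.~(\ref{eq:poly}). The same argument for $B^{T}A^{T}$ gives the rows, and the first statement follows.

Now let $N=3$. We regard the $\vec w_j$ as real vectors, and let $G$ be the $2\times2$ Gram matrix of $\vec w_1,\vec w_2$. The $\vec w_j$ form a unitarity triangle of $AB$, so $\sqrt{\Det G}=J(AB)$. Splitting the components gives
\begin{equation}
G=G_0+\sum_{k<l}r_{kl}^{2}\,G_{kl},
\end{equation}
where $G_0$ and $G_{kl}$ are the Gram matrices of the plane triangles $A\zeta$ and $z^{kl}$. Each $z^{kl}$ is a unitarity triangle of $A$, so $\sqrt{\Det G_{kl}}=J(A)$. Lagrange's identity for the orthonormal pair $u,v$ gives $\sum_{k<l}r_{kl}^{2}=1$.

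It remains to find $\Det G_0$. The vectors $\re\zeta$ and $\im\zeta$ lie in $\mathcal V$. Their determinant in the first two coordinates is $\im(\zeta_1^{*}\zeta_2)=\pm J(B)$. The matrix $A$ multiplies this determinant by $\Det A$, just as in the area theorem for the EFT. Hence $\sqrt{\Det G_0}=|\Det A|\,J(B)$.

Minkowski's inequality $\sqrt{\Det(G'+G'')}\ge\sqrt{\Det G'}+\sqrt{\Det G''}$, valid for positive semidefinite $2\times2$ matrices, now gives the first inequality in Eq.~(\ref{eq:prod}). The second follows by transposition.

In particular, the matrix $\Pg$ has a unitarity triangle of its own, although all oscillation phases have been averaged. Its area satisfies
\begin{equation}\label{eq:JPg}
J(\Pg)\ge J(W)+|\Det W|\,J(W^{S}).
\end{equation}
So an additional incoherent stage can only shrink the EFT, and it can only enlarge the unitarity triangle.

\subsection{The apparent P violation and a complete test of the standard form}

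We label the rows and columns by $j,k=0,1,2$, in the order $e,\mu,\tau$. A real matrix with unit row and column sums has the unique Fourier form
\begin{equation}\label{eq:ab}
B_{jk}=\tfrac13\left[1+2\re\big(a\,\omega^{j-k}+b\,\omega^{j+k}\big)\right],\qquad a,b\in\mathbb C .
\end{equation}
It acts on the vector of $\mathcal V$ with components $\re(z\omega^{k})$ by $z\mapsto az+bz^{*}$. Transposition replaces $a$ by $a^{*}$. The singular values on $\mathcal V$ are $\big||a|\pm|b|\big|$, and
\begin{equation}\label{eq:inv}
\Tr B=1+2\re a,\qquad\Det B=|a|^{2}-|b|^{2},\qquad B_{\mu e}-B_{e\mu}=-\tfrac{2}{\sqrt3}\im a .
\end{equation}
We also need the identity
\begin{equation}\label{eq:Qab}
108\,Q=1-6\big(|a|^{2}+|b|^{2}\big)+8\re\big(a^{3}+b^{3}\big)-3\big(|a|^{2}-|b|^{2}\big)^{2},
\end{equation}
which is the expression of $J^{2}$ through flavor-symmetric invariants due to Harrison, Roythorne and Scott \cite{HRS}.

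It can be checked as follows. Row and column permutations multiply $a$ and $b$ independently by powers of $\omega$, exchange them, and conjugate both. An invariant polynomial of degree four is thus a combination of $1$, $|a|^{2}+|b|^{2}$, $\re(a^{3}+b^{3})$, $|a|^{4}+|b|^{4}$ and $|ab|^{2}$. For real $a$ and $b=0$, Eq.~(\ref{eq:Q}) gives $108\,Q=(1-a)^{3}(1+3a)$, which fixes four coefficients. The value $Q=0$ at $a=b=1/2$ fixes the last one.

\medskip\noindent
\textbf{Criterion for the standard form.} \emph{A doubly stochastic $3\times3$ matrix $P$ has the form (\ref{eq:std}) for some unitary $U$ if and only if it is symmetric, positive semidefinite, and}
\begin{equation}\label{eq:crit}
3\Tr P+3\Det P-4\ \le\ \sqrt{8\,(3P_{ee}-1)(3P_{\mu\mu}-1)(3P_{\tau\tau}-1)} .
\end{equation}
\emph{If $L$ and $R$ denote the left and right sides, the Jarlskog invariants of the matrices $U$ which produce $P$ fill the range}
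\begin{equation}\label{eq:Jrange}
\max(0,-L-R)\le108\,J^{2}\le R-L .
\end{equation}

Symmetry, which is the vanishing of the APV, and positive semidefiniteness are clearly necessary. We assume both. The coordinates (\ref{eq:ab}) of $P$ are then a real number $t$ and a complex number $w$. The eigenvalues of $P$ are $1$ and $t\pm|w|$, so $t\ge|w|$. A real matrix $W$ with coordinates $(a,b)$ satisfies $WW^{T}=P$ exactly when
\begin{equation}
|a|^{2}+|b|^{2}=t,\qquad2ab=w .
\end{equation}
A solution exists because $t\ge|w|$. All solutions are obtained from it by $(a,b)\to(ae^{i\theta},be^{-i\theta})$ and by $a\leftrightarrow b$, and the exchange does not affect $Q$. We have $\Tr P=1+2t$ and $\Det P=(|a|^{2}-|b|^{2})^{2}$. Along the family of solutions, Eq.~(\ref{eq:Qab}) therefore gives
\begin{equation}
108\,Q(W)=-L+8\re\big[e^{3i\theta}(a^{3}+b^{*3})\big].
\end{equation}
Moreover $3P_{jj}-1=2\,|a\omega^{2j}+b^{*}|^{2}$. The product of these three numbers is $8\,|a^{3}+b^{*3}|^{2}$, so $R=8\,|a^{3}+b^{*3}|$. Thus $108\,Q(W)$ takes exactly the values in $[-L-R,\,-L+R]$. A solution with $Q(W)\geq0$ exists if and only if $L\le R$.

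It remains to show that a solution with $Q(W)\ge0$ has no negative element. Its rows have squared lengths $P_{\alpha\alpha}\le1$, so no element exceeds one. By Eq.~(\ref{eq:Q}) and permutation invariance, the four elements of any $2\times2$ submatrix have a nonnegative product. Suppose, after relabeling, that $W_{e1}<0$. The row and column sums force $W_{e2}$, $W_{\mu1}$ and $W_{\tau1}$ to be positive. The products then force $W_{\mu2}\le0$ and $W_{\tau2}\le0$. Hence $W_{e2}\ge1$, and the first row has length greater than one, a contradiction. So $W$ is doubly stochastic with $Q\ge0$, and it is unistochastic. This proves Eqs.~(\ref{eq:crit}) and (\ref{eq:Jrange}).

\section{Exact analyses of the impacts of $\Pg$}

By the universality theorem, the predictions of all admissible sources are found by letting $U^{S}$ range over the unitary group. Several of the ranges then follow from classical matrix theorems, which we name where they are used.

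\subsection{Compression of the flavor triangle}

Let $1\geq\lambda_1\ge\lambda_2\geq0$ be the eigenvalues of $\Ps$. The singular values of $W$ on $\mathcal V$ are $\sqrt{\lambda_{1}}$ and $\sqrt{\lambda_{2}}$. A doubly stochastic matrix does not increase lengths. So for every source
\begin{equation}\label{eq:comp}
|\Delta\vec\phi^{\,E}|\le\sqrt{\lambda_1}\,|\Delta\vec\phi^{\,S}|,\qquad S_{\triangle_{EFT}}\le\frac{\sqrt3}{2}\sqrt{\Det\Ps},
\end{equation}
where $\Delta\vec\phi^{\,S}$ is a change of the source ratio and $\Delta\vec\phi^{\,E}$ is its image. Both bounds are reached when $W^{S}$ is a permutation matrix. The source can thus raise the standard compression factors to their square roots, and no further.

CP violation in $U^{S}$ lowers the maximal area. At fixed $J(W^{S})$,
\begin{equation}\label{eq:maxarea}
\max S_{\triangle_{EFT}}=\frac{\sqrt3}{2}\,r^{2}\sqrt{\Det\Ps},\qquad(1-r)^{3}(1+3r)=108\,J(W^{S})^{2},\quad0\le r\le1 .
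\end{equation}
To see this, let $W^{S}$ have coordinates $(a,b)$, where we may assume $|a|\ge|b|$. Put $d^{2}=|a|^{2}-|b|^{2}$ and $s=|b|^{2}$. Equation (\ref{eq:Qab}) gives
\begin{equation}
108\,Q\le1-6d^{2}-3d^{4}-12s+8\big[(d^{2}+s)^{3/2}+s^{3/2}\big].
\end{equation}
The derivative of the right side in $s$ is $12(\sqrt{d^{2}+s}+\sqrt s-1)$. It is nonpositive between $0$ and $|b|^{2}$, since $|a|+|b|\le1$. Hence $108\,Q\le(1-d)^{3}(1+3d)$. This function decreases on $[0,1]$, so $d\le r$. Equality holds for $(a,b)=(r,0)$, and Eq.~(\ref{eq:area}) gives the result.

\subsection{Flavor ratio at Earth for the benchmark sources}

The vector $(W^{S})^{T}\vec\phi^{\,S}$ is the diagonal of $U^{S\dagger}\,\mathrm{diag}(\vec\phi^{\,S})\,U^{S}$. By the Schur--Horn theorem \cite{Horn}, these diagonals fill the convex hull of the permutations of $\vec\phi^{\,S}$. At fixed $U$, the region allowed by $\Pg$ is therefore the polygon with vertices $W\Sigma\vec\phi^{\,S}$, where $\Sigma$ runs over the permutation matrices.

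For the neutron-decay source $(1,0,0)$ and the muon-damping source $(0,1,0)$, this is the whole triangle of incoherent mixtures of mass states considered in Ref.~\cite{BBW}. It contains $\vec o$. The tension of the neutron-decay source with the data, found in Ref.~\cite{RX}, thus depends on the restriction to a moderate mismatch. For the pion-decay source $(1/3,2/3,0)$, the region is the hexagon obtained by cutting each corner of that triangle at one third of the sides.

We next turn to the regions of Refs.~\cite{XHR,ABM}, which are generated by the symmetric matrix (\ref{eq:std}) with \emph{arbitrary} $U$. For a known source, a point outside them excludes the symmetric form without a measurement of the APV.

\medskip\noindent
(i) \emph{For the neutron-decay source, the region consists exactly of the flavor ratios with}
\begin{equation}\label{eq:neutron}
\phi_e^{E}\ge\frac13,\qquad\max(\phi^{E}_\mu,\phi^{E}_\tau)\le\frac13+\sqrt{\frac16\Big(\phi^{E}_e-\frac13\Big)} .
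\end{equation}
\emph{It is convex. The muon-damping source is obtained by $e\leftrightarrow\mu$.}

Fix the first row of $U$ and put $x_i=W_{ei}$, so that $\phi_e^{E}=\sum_ix_i^{2}\ge1/3$. The other two rows form an arbitrary orthonormal basis of its orthogonal complement. In this basis, $\phi^{E}_\mu$ and $\phi^{E}_\tau$ are the diagonal elements of the compression of $\mathrm{diag}(x_1,x_2,x_3)$ to that complement. The compression has trace $1-\phi_e^{E}$. Its determinant is the expectation value of the adjugate $\mathrm{diag}(x_2x_3,x_1x_3,x_1x_2)$ in the first row, namely $3x_1x_2x_3$. The allowed pairs are thus those with sum $1-\phi^{E}_e$ and $\phi^{E}_\mu\phi^{E}_\tau\ge3x_1x_2x_3$.

For $\phi_e^{E}\ge1/2$ we can take one $x_i$ equal to zero. Every pair is then allowed, and Eq.~(\ref{eq:neutron}) imposes no condition either. Otherwise we write $x_i=1/3+\eta\cos(\theta+2\pi i/3)$, with $\phi_e^{E}=1/3+3\eta^{2}/2$ and $0\le \eta<1/3$. Then $x_1x_2x_3=1/27-\eta^{2}/4+(\eta^{3}/4)\cos3\theta$. The minimum is at $x=(1/3-\eta,\,1/3+\eta/2,\,1/3+\eta/2)$, where the larger eigenvalue of the compression is $1/3+\eta/2$. This is Eq.~(\ref{eq:neutron}). Convexity follows from the concavity of the square root.

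\medskip\noindent
(ii) \emph{For the pion-decay source, the region is not convex.}

For a probability vector $\vec c$, let $W$ have the columns $\vec c$, $(3\vec o-\vec c)/2$ and $(3\vec o-\vec c)/2$. It is unistochastic, because the lengths $(1-c_\alpha)/2$ form a triangle. The choices $\vec c=(0,1/4,3/4)^{T}$ and $\vec c=(3/4,1/4,0)^{T}$ send the pion-decay ratio to
\begin{equation}
\vec\phi_A=\tfrac1{48}(20,17,11)^{T},\qquad\vec\phi_B=\tfrac1{96}(37,31,28)^{T}.
\end{equation}
We show that $\frac13\vec\phi_A+\frac23\vec\phi_B=\frac1{48}(19,16,13)^{T}$ is not accessible. The symmetric matrices with unit row sums which produce this point are
\begin{equation}
P=\frac1{48}\begin{pmatrix}25+4m&16-2m&7-2m\\16-2m&16+m&16+m\\7-2m&16+m&25+m\end{pmatrix},
\end{equation}
with $\Tr P=(11+m)/8$ and $\Det P=3m/256$. The conditions $\Det P\ge0$ and $P_{e\tau}\ge0$ require $0\le m\le7/2$. The two sides of Eq.~(\ref{eq:crit}) obey $L=(32+105m)/256>0$ and $R^{2}=m(9+m)(9+4m)/512$. In this range of $m$,
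\begin{equation}
256^{2}(L^{2}-R^{2})=1024-3648m+5265m^{2}-512m^{3}\ge(32-57m)^{2}+224m^{2}>0 .
\end{equation}
So the criterion fails for every $m$. The accessible region is compact, and hence a whole neighborhood of this point is excluded. No family of linear bounds can describe the region exactly.

\subsection{The range of the apparent P violation}

The APV is the linear function $\Delta_{e\mu}=\sum_i(W_{\mu i}W^{S}_{ei}-W_{ei}W^{S}_{\mu i})$ of $W^{S}$. We obtain the following results.\\
(i) By Birkhoff's theorem, $W^{S}$ is a convex combination of permutation matrices, which are themselves unistochastic. Since the unitary group is connected, the APV fills the interval
\begin{equation}\label{eq:range}
\min_{i\neq j}\big(|U_{\mu i}|^{2}-|U_{ej}|^{2}\big)\le\Delta_{e\mu}\le\max_{i\ne j}\big(|U_{\mu i}|^{2}-|U_{ej}|^{2}\big).
\end{equation}
For tribimaximal mixing this is $[-1/3,1/3]$.\\
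(ii) A moderate mismatch can be measured by $\epsilon^{2}=\sum_{\alpha,i}(W^{S}_{\alpha i}-W_{\alpha i})^{2}$. Let $W$ and $W^{S}$ have the coordinates $(a,b)$ and $(a+\delta a,b+\delta b)$. Then $\epsilon^{2}=2(|\delta a|^{2}+|\delta b|^{2})$, and Eq.~(\ref{eq:inv}) gives $\Delta_{e\mu}=-(2/\sqrt3)\im(a\,\delta a^{*}+b\,\delta b^{*})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:eps}
|\Delta_{e\mu}|\le\epsilon\,\sqrt{(\Tr\Ps-1)/3}.
\end{equation}
Equality holds when $(\delta a,\delta b)$ is an imaginary multiple of $(a,b)$. If $J(W)\neq0$, this choice is allowed for all sufficiently small $\epsilon$.\\
(iii) The APV can miss a large mismatch. If the source exchanges two mass states, then $\Pg=W\Sigma W^{T}$ with a transposition $\Sigma$, and $\Delta_{e\mu}=0$. But $\Det\Pg=-(\Det W)^{2}$, so the criterion of Sec.~II\,E excludes the standard form whenever $\Det W\ne0$.\\
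(iv) In the detection scheme of Ref.~\cite{RX}, a pion-decay source and a muon-damping source share one transition matrix $P$. Their ratios at Earth, $\vec\phi^{\,E_1}$ and $\vec\phi^{\,E_2}$, determine all of $P$, since its first two columns are $3\vec\phi^{\,E_1}-2\vec\phi^{\,E_2}$ and $\vec\phi^{\,E_2}$. The criterion of Sec.~II\,E then decides whether any single mixing matrix explains the data. For $\Det W\neq0$, an admissible source explains them if and only if
\begin{equation}\label{eq:test}
(W^{-1}P)_{i\alpha}\ge0\ \text{ for all }i,\alpha,\qquad Q(W^{-1}P)\ge0 .
\end{equation}
The unistochastic matrices occupy the fraction $8\pi^{2}/105$ of the volume of the doubly stochastic ones \cite{DZ}. The second condition thus removes about a quarter of the volume allowed by the first.

\subsection{Comment on the range of validity}

The universality theorem concerns one evolution, that is, neutrinos or antineutrinos of a given energy on a given path, averaged over the noise and the lost phases. A further average over energies, over sources, or over neutrinos and antineutrinos gives a doubly stochastic $M$ which can have $Q(M)<0$. Equations (\ref{eq:comp}), (\ref{eq:range}) and (\ref{eq:eps}) and the polygons of Sec.~III\,B remain valid for such an $M$. The nonlinear relations (\ref{eq:JPg}), (\ref{eq:crit}), (\ref{eq:maxarea}) and (\ref{eq:test}) require an unmixed sample.

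The test (\ref{eq:test}) is also ill conditioned, because the present oscillation data still allow $\Det W=0$ \cite{CXZ}. We make no claim about its reach at existing telescopes. Absorption and decay are not included. With sterile states the polygon inequalities still hold, but an effective unitary matrix need not exist. Already for $N=4$ the square of a unistochastic matrix can fail to be unistochastic \cite{RKPZ}.

\section{Conclusions}

The nonsymmetric matrix $\Pg$ was introduced for adiabatic sources. We proved that its form is exact for any three-flavor Hamiltonian combined with damping by rank-one projectors. This includes white-noise fluctuations of ordinary matter and repeated losses of coherence. The four parameters of an effective $U^{S}$ describe all these sources. For general dephasing in a fixed basis, the form is guaranteed exactly when the rates obey the triangle inequalities.

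The area theorem for the EFT enters a sharp inequality for unitarity triangles, $J(AB)\ge J(A)+|\Det A|\,J(B)$. The same construction proves that bracelet matrices are closed under multiplication in every dimension. We also completed the APV test to a necessary and sufficient criterion for the standard form, and settled the convexity question for the three benchmark sources. The exact ranges of the flavor ratio, the area of the EFT and the APV hold for a mismatch of any size.

\end{document}
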